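\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\define}{\textbf}
\renewcommand{\phi}{\varphi}
\newcommand{\exterior}{{\textstyle\bigwedge}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\A}{\mathcal{A}}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Triality-symmetric degeneracy loci and triple covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Anderson's formulas for the degeneracy loci of a
triality-symmetric morphism.  The morphism determines a flat triple cover of
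the base, and its rank one locus is isomorphic to the zero scheme of a section
of a rank $3$ bundle on this cover.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

For a map $\phi$ of vector bundles on a variety $X$, let $D_r(\phi)\subseteq X$
be the \emph{degeneracy locus} where the rank of $\phi$ drops to $r$ or less.
If this locus has the codimension one expects, the Giambelli--Thom--Porteous
formula expresses its class in terms of Chern classes.  Symmetric and
skew-symmetric maps have their own formulas, due to Harris--Tu \cite{ht} and
J\'ozefiak--Lascoux--Pragacz \cite{jlp}.  Anderson \cite{anderson} found a
counterpart of type $G_2$, for the following class of maps.

\begin{definition}\label{def:triality}
Let $E$ be a vector bundle of rank $2$.  A morphism
\[
\phi=\phi_1\oplus\phi_2: E\to \End(E)\oplus E^*
\]
is \define{triality-symmetric} if the $\exterior^2E$-valued form
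$(\phi_1(u)v)\wedge w$ is symmetric in $u,v,w$, and the form $\phi_2(u)(v)$ is
alternating.  Such a morphism is the same thing as a section of the rank $5$
bundle
\[
U=(\Sym^3E^*\otimes\exterior^2E)\oplus\exterior^2E^*.
\]
\end{definition}

As in \cite[\S5]{anderson}, the scheme $D_r(\phi)$ is the inverse image, under
this section, of the subvariety of $U$ consisting of maps of rank at most $r$.
(The choice of scheme structure matters; see Remark~\ref{rmk:scheme}.)  The
\define{expected codimensions} of $D_2(\phi)$, $D_1(\phi)$, $D_0(\phi)$ are
$0$, $3$, $5$.  Our aim is an elementary proof of the main theorem of
\cite{anderson}:

\begin{theorem}[Anderson]\label{thm:main}
Suppose $X$ is Cohen--Macaulay, $\phi$ is triality-symmetric, and $D_r(\phi)$
has its expected codimension.  Then $[D_r(\phi)]=P_r$, where, in terms of the
Chern classes $c_1,c_2$ and Chern roots $x_1,x_2$ of $E^*$,
\begin{align*}
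P_2 &= 1,\\
P_1 &= 3\,c_2\,c_1 = 3x_1x_2(x_1+x_2),\\
P_0 &= c_2\,c_1\,(9\,c_2-2\,c_1^2) = x_1x_2(x_1+x_2)(2x_1-x_2)(2x_2-x_1).
\end{align*}
\end{theorem}

The content lies in the case $r=1$, and the shape of $P_1$ suggests the proof.
The factor $c_2c_1$ is the top Chern class of $E^*\oplus\exterior^2E^*$, and the
factor $3$ will be the degree of a cover.  Specifically, $\phi_1$ makes
$\O_X\oplus E$ into a commutative algebra, whose spectrum $Y$ is a flat triple
cover of $X$.  On $Y$, the bundle $E^*\oplus\exterior^2E^*$ has a natural
section, and its zero scheme maps isomorphically onto $D_1(\phi)$.

Two proofs appear in \cite{anderson}.  One uses octonion bundles and the
formulas for $G_2$ Schubert loci from \cite{g2chern}.  The other describes the
orbits of a parabolic subgroup of $G_2$ and computes their equivariant classes.
The Lie theory can be removed from the second proof; what remains is an appeal
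to the Giambelli--Thom--Porteous formula for a $2\times3$ matrix, which then
carries the difficulty.  One may instead regard $\phi_1$ as a binary cubic and
find the class of the locus of cubes by marking the triple root on a
$\P^1$-bundle, as in \cite[\S3]{fnr} or \cite[Proposition~3.2]{krishna}.  This
calculation, like the usual proof of the determinantal formula
\cite[\S14.4]{fulton}, pushes a class forward from a resolution.  The
resolution has a whole $\P^1$ over each zero of $\phi$, and may have excess
dimension even when $D_1(\phi)$ does not.  To obtain the full theorem, one
therefore treats a universal case first, and then specializes, using the fact
that the universal locus is Cohen--Macaulay.

The triple cover replaces all of these steps by one check of associativity.
Since it is finite and flat for every $\phi$, the argument runs directly over
$X$.  From intersection theory it needs only the projection formula and the
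fact that a regular section represents the top Chern class.

The cover itself is well known.  The algebra of Lemma~\ref{lemma:algebra} is
Miranda's \cite{miranda}, and is a form of the correspondence between binary
cubic forms and cubic rings of Delone--Faddeev \cite{df}.  Gan--Gross--Savin
\cite{ggs} used this correspondence in connection with $G_2$; see
\cite[\S2]{wood} for its history and for Deligne's version over any base.  The
closest precedent for our argument is Miranda's count of $3c_2(E)$ points of
total ramification for a general triple cover of a surface
\cite[\S10]{miranda} (see also \cite{fpv}).  What we add is the observation
that the cover turns $D_1(\phi)$ into a zero scheme, with no genericity
assumption.  We verify directly everything we need about it.

\section{Preliminaries}\label{sec:prelim}

Schemes are of finite type over $\C$, and $X$ may be any pure-dimensional
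Cohen--Macaulay scheme.  A subscheme has codimension $n$ if each of its
irreducible components does.  As usual, a formula $[D]=P$ means
$[D]=P\cap[X]$.  We prove such formulas in the Chow group $A_*X$, with integer
coefficients.  The cycle map carries them to Borel--Moore homology, which is
$H^*X$ when $X$ is smooth.

\subsection{Zero schemes}

Let $Y$ be a pure-dimensional Cohen--Macaulay scheme, not necessarily reduced,
and let $s$ be a section of a rank $n$ bundle $N$ on $Y$.  If the zero scheme
$Z(s)$ has codimension $n$, then $s$ is a regular section, and
\begin{equation}\label{eqn:zero}
[Z(s)]=c_n(N)\cap[Y].
\end{equation}
See \cite[Proposition~14.1]{fulton}.

\subsection{Finite flat maps}\label{subsec:flat}

Let $\pi:Y\to X$ be finite and flat of degree $m$.  The local rings at $y$ and
$\pi(y)$ have the same dimension and the same depth
\cite[Theorems~15.1 and~23.3]{matsumura}, so $Y$ is also Cohen--Macaulay, of
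pure dimension $\dim X$.  We have $\pi_*[Y]=m[X]$, so for a bundle $N$ on $X$
the projection formula reads
\begin{equation}\label{eqn:projection}
\pi_*\bigl(c_n(\pi^*N)\cap[Y]\bigr)=m\,c_n(N)\cap[X].
\end{equation}
See \cite[Example~1.7.4 and Theorem~3.2(c)]{fulton}.

\section{Triality symmetry}\label{sec:triality}

We first write down local equations for $D_1(\phi)$, naming the coordinates as
in \cite{anderson}.  Symmetry of $(\phi_1(u)v)\wedge w$ in $u,v$ says that
$\phi_1(u)v=\phi_1(v)u$, and symmetry in $v,w$ says that $\Tr\phi_1(u)=0$.  In
a local basis $v_1,v_2$ of $E$, there are therefore functions $a,b,c,d,z$ with
\begin{equation}\label{eqn:coordinates}
\begin{aligned}
\phi(v_1)&=\begin{pmatrix}-d&a\\ c&d\end{pmatrix}\oplus z\,v_2^*, &\qquad
\phi(v_2)&=\begin{pmatrix}a&b\\ d&-a\end{pmatrix}\oplus(-z\,v_1^*).
\end{aligned}
\end{equation}
These two vectors are dependent exactly where $z=0$ and the two matrices are
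dependent, that is, on the zero set of the ideal
\begin{equation}\label{eqn:ideal}
J=(\,z,\;\; ac+d^2,\;\; bc-ad,\;\; a^2+bd\,).
\end{equation}
In the polynomial ring $\C[a,b,c,d,z]$, this is the familiar prime ideal of the
cone over a twisted cubic.  (The quotient is spanned by $b^ic^j$, $ab^ic^j$,
and $db^ic^j$, and the parametrization $(b,a,d,c,z)=(p^3,p^2q,-pq^2,-q^3,0)$
sends these to distinct monomials, up to sign.)  Hence $J\subseteq\O_X$ is the
ideal of the scheme $D_1(\phi)$.

\section{Covers}\label{sec:covers}

Define an $\O_X$-bilinear product on $\A=\O_X\oplus E$ by taking $1\in\O_X$ as
the identity and setting
\[
u\cdot v=\Tr\bigl(\phi_1(u)\,\phi_1(v)\bigr)+\phi_1(u)v
\qquad\text{for } u,v\in E.
\]
The first term lies in $\O_X$ and the second in $E$.  In the coordinates
\eqref{eqn:coordinates}, the multiplication table is
\begin{equation}\label{eqn:table}
\begin{aligned}
v_1\cdot v_1&=2(ac+d^2)-d\,v_1+c\,v_2,\\
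v_1\cdot v_2=v_2\cdot v_1&=(bc-ad)+a\,v_1+d\,v_2,\\
v_2\cdot v_2&=2(a^2+bd)+b\,v_1-a\,v_2.
\end{aligned}
\end{equation}
Up to factors of $2$, the constant terms are the three quadrics in
\eqref{eqn:ideal}.

\begin{lemma}[Miranda]\label{lemma:algebra}
The algebra $\A$ is commutative and associative.
\end{lemma}

\begin{proof}
Commutativity is visible in \eqref{eqn:table}.  It follows that
$(u\cdot v)\cdot w-u\cdot(v\cdot w)$ is alternating in $u,w$.  This expression
also vanishes when any argument is $1$, so we need only consider $u=v_1$,
$w=v_2$, and $v\in\{v_1,v_2\}$.  The table is unchanged by the substitution
$v_1\leftrightarrow v_2$, $a\leftrightarrow d$, $b\leftrightarrow c$, so we may
take $v=v_1$.  Now
\begin{align*}
(v_1\cdot v_1)\cdot v_2&=2(ac+d^2)\,v_2-d\,(v_1\cdot v_2)+c\,(v_2\cdot v_2),\\
v_1\cdot(v_1\cdot v_2)&=(bc-ad)\,v_1+a\,(v_1\cdot v_1)+d\,(v_1\cdot v_2),
\end{align*}
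and by \eqref{eqn:table} both are equal to
\[
(2a^2c+ad^2+bcd)+(bc-ad)\,v_1+(ac+d^2)\,v_2. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Consider first $r=1$.  Let $\pi:Y=\Spec\A\to X$.  Since $\A$ is locally free of
rank $3$, this map is finite and flat of degree $3$.  The inclusion
$E\subset\A=\pi_*\O_Y$ corresponds to a map $\pi^*E\to\O_Y$, that is, to a
section $\tau$ of $\pi^*E^*$.  Thus $s=(\tau,\pi^*\phi_2)$ is a section of
$\pi^*N$, where
\[
N=E^*\oplus\exterior^2E^*.
\]

Locally, the components of $s$ are the elements $v_1,v_2,z$ of $\A$.  The ideal
they generate is spanned over $\O_X$ by $E$, $z$, and the products
$v_i\cdot v_j$.  By \eqref{eqn:table}, it is $J\oplus E$.  Since
\[
\A/(J\oplus E)=\O_X/J,
\]
the map $\pi$ restricts to an isomorphism of schemes $Z(s)\to D_1(\phi)$.  By
\S\ref{subsec:flat}, $Y$ is Cohen--Macaulay of the same pure dimension as $X$,
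so $Z(s)$ has codimension $3$ in $Y$.  Formulas \eqref{eqn:zero} and
\eqref{eqn:projection} give
\[
[D_1(\phi)]=\pi_*[Z(s)]=\pi_*\bigl(c_3(\pi^*N)\cap[Y]\bigr)
=3\,c_2\,c_1\cap[X].
\]

For $r=0$, the locus is the zero scheme of $\phi$ as a section of $U$, so its
class is $c_5(U)$ by \eqref{eqn:zero}.  The Chern roots of $U$ are
\[
2x_1-x_2,\quad x_1,\quad x_2,\quad 2x_2-x_1,\quad x_1+x_2,
\]
and $(2x_1-x_2)(2x_2-x_1)=9c_2-2c_1^2$, so $c_5(U)=P_0$.  Finally,
$D_2(\phi)=X$.
\end{proof}

\begin{remark}\label{rmk:scheme}
The $2\times2$ minors of $\phi$ generate an ideal $I\subseteq J$, in which the
generator $z$ is replaced by $z\cdot(a,b,c,d,z)$.  The two ideals agree away
from $D_0(\phi)$.  So the formula for $P_1$ also holds for the scheme defined
by $I$, provided no component of $D_1(\phi)$ lies in $D_0(\phi)$.

Without this proviso one must use $J$, as we have done.  For example, let
$X=\P^3$ with coordinates $[a:b:d:w]$, let $E=\O(-1)^{\oplus2}$, and put $c=b$
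and $z=bw$.  Then $P_1$ has degree $6$.  The locus $D_1(\phi)$ consists of the
three reduced points $[a:1:-a^2:0]$ with $a^3=-1$, together with the point
$[0:0:0:1]$, where $\phi$ vanishes.  There $J=(b,a^2,ad,d^2)$ has colength $3$,
as the theorem requires, while $I=(a,b,d)^2$ has colength $4$.  This is also a
case where the resolution mentioned in \S\ref{sec:intro} has excess dimension.
\end{remark}

\end{document}
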